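# Hamilton circles in 4-connected planar graphs with countably many ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 4-connected locally finite planar graph with countably many ends has a hamilton circle. (A *hamilton circle* is a simple closed curve through all the vertices, in the space obtained by adding the ends to the graph.) This settles a conjecture of Bruhn for these graphs, and improves a result of Bruhn and Yu, which assumed 6-connectedness and finitely many ends. With no assumption on the ends, we obtain a closed curve that visits every vertex once, every end at most twice, and every end in a prescribed countable set once. The proofs replace Tutte paths by systems of disjoint paths in a disc.

## 1 Introduction

We follow [5] for standard terminology. Graphs have no loops or multiple edges, and may be infinite. A graph is *locally finite* if all of its degrees are finite.

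Extending a theorem of Whitney on triangulations [15], Tutte [14] showed in 1956 that 4-connected finite planar graphs are hamiltonian. The earliest infinite versions concerned spanning paths. Nash-Williams [10] conjectured that a 4-connected infinite planar graph has a spanning 1-way (2-way) infinite path if no finite set of vertices leaves more than one (two) infinite components. Dean, Thomas and Yu [4] proved the 1-way case, and Yu proved the 2-way case in a series of papers ending with [17]. For 3-connected planar graphs one asks instead for spanning walks that use each vertex at most twice. Gao and Richter [8] found such walks in finite graphs, and Biebighauser and Ellingham [1] found 1-way infinite ones under Nash-Williams' condition.

These results allow at most two ends. To treat all locally finite graphs, Diestel and Kühn [7] work in the compact space $|G|$ consisting of $G$ and its ends. A *hamilton curve* is a continuous map from the circle $S^1$ to $|G|$ under which every vertex has exactly one preimage. It *visits* an end once for each preimage of that end, and it visits every end at least once. The image of an injective hamilton curve is a *hamilton circle*. The following conjecture is the counterpart of Tutte's theorem in this setting.

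**Conjecture 1.1** (Bruhn; see [6]). *Every 4-connected locally finite planar graph has a hamilton circle.*

Two special cases were proved in 2008 and 2009.

**Theorem 1.2** (Bruhn and Yu [2]). *Every 6-connected locally finite planar graph with finitely many ends has a hamilton circle.*

**Theorem 1.3** (Cui, Wang and Yu [3]). *Every 4-connected locally finite graph that can be drawn in the plane with no vertex accumulation point has a hamilton circle.*

Kündgen, Li and Thomassen [9] showed that an infinite locally finite graph has a hamilton curve if and only if every finite set of its vertices lies on a cycle. Together with Tutte paths, this gives a hamilton curve in every 4-connected locally finite planar graph. It does not control how often an end is visited. Our main result provides that control, with no hypothesis on the ends or the drawing.

**Theorem 1.4.** *Let $G$ be a 4-connected locally finite planar graph, and let $\Omega_0$ be a countable set of ends of $G$. Then $G$ has a hamilton curve that visits every end at most twice and every end in $\Omega_0$ exactly once.*

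**Corollary 1.5.** *Every 4-connected locally finite planar graph with countably many ends has a hamilton circle.*

Corollary 1.5 weakens both hypotheses of Theorem 1.2. We do not prove Conjecture 1.1 in full. If there are uncountably many ends, our curve may visit some of them twice, although these can be confined to a meagre set (Corollary 5.1). In particular, Theorem 1.3 is not a special case of our result.

The difficulty is that a limit of finite cycles may approach one end along many different arcs. To keep track of these arcs, we divide the graph into finitely many discs, each crossed by disjoint paths that form at most three nested families. We then subdivide the discs, rerouting the paths inside them, until the arcs are kept apart.

Several ingredients have precedents. The three families play the role of the three prescribed edges or vertices in Tutte path theorems [12, 13]. Pushing disjoint paths to one side, in order to draw a short curve across them, is a standard device for paths in a disc [11]. Yu [16] combined disjoint paths with Tutte paths on surfaces, and our way of assembling solutions is modeled on the Jigsaw Principle of [1]. The proofs below use no theorem on Tutte paths.

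Section 2 defines pieces and their refinements. Section 3 gives the basic operation of cutting a piece, and uses it to reach prescribed vertices. Section 4 separates the paths in a piece from one another, and Section 5 constructs the curve.

## 2 Definitions and Connectivity

A *ray* is a 1-way infinite path. Two rays belong to the same *end* if no finite set of vertices separates them. For a finite set $S$ of vertices and an end $\omega$, let $C(S,\omega)$ be the component of $G-S$ containing tails of the rays in $\omega$. This component, with its ends and the interiors of its edges to $S$, is a basic neighborhood of $\omega$ in $|G|$.

We use the following facts about a connected locally finite graph $G$ [5, Chapter 8]. The space $|G|$ is compact and metrizable. If finite sets $S_1\subseteq S_2\subseteq\cdots$ exhaust $V(G)$, and $D_1\supseteq D_2\supseteq\cdots$ are components of $G-S_1,G-S_2,\dots$, then there is a unique end $\omega$ with $D_n=C(S_n,\omega)$ for all $n$.

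A *disc graph* is a locally finite graph $K$ with a finite, cyclically ordered set of vertices, called *terminals*, that has the following property. Every finite subgraph containing the terminals can be drawn in a closed disc so that it meets the boundary exactly in the terminals, in the given order.

A *pattern* divides the cyclic sequence of terminals into three intervals, possibly empty, called *legs*. The *strands* of a leg $t_1,\dots,t_m$ are the sets $\{t_j,t_{m+1-j}\}$ for $1\le j\le (m+1)/2$, and $j$ is the *depth* of this strand. The strand of depth 1 is the *first* strand of the leg. A strand is *proper* if it has two elements, so only the deepest strand of a leg can be improper.

A strand is *beyond* a strand $P$ if it is in the same leg and is deeper. The terminals in strands beyond $P$ are the *outer terminals* of $P$. All other terminals not in $P$ are its *inner terminals*.

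The *side* between two legs consists of their two adjacent halves, where the middle terminal of a leg counts in both of its halves. The third leg is *opposite* this side. Thus a terminal in a proper strand lies on one side, and a terminal in an improper strand lies on two.

A *linkage* is a set of disjoint paths, one for each strand, each having its strand as its set of endpoints. The path of an improper strand is a single vertex. A *piece* is a connected disc graph with at least one edge, together with a pattern that has a linkage. Applying the Jordan curve theorem to a finite subgraph gives the following.

**Lemma 2.1.** *Let $P$ be a proper strand. In any linkage, the path of $P$ meets every path from an outer terminal of $P$ to an inner terminal of $P$.*

If a disc graph with a linkage is disconnected, then each component with an edge is a piece, whose legs are obtained by restriction. By Lemma 2.1, a component with strands in two legs contains the first strands of both.

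A *refinement* of a piece $K$ is a finite set $\mathcal R$ of pieces, called its *members*, which are subgraphs of $K$ partitioning $E(K)$, such that

1. every terminal of $K$, and every vertex lying in two members, is a terminal of each member containing it; and
2. some linkage of $K$ contains the set $T(\mathcal R)$ of all terminals of members, and intersects each member in a linkage of that member.

We may then choose any linkage in each member. Their union is again a linkage of $K$, passing through $T(\mathcal R)$ in the same order, and we call it an *$\mathcal R$-linkage*. Each strand of a member lies on the path of one strand of $K$, and is a *descendant* of that strand. Replacing a member by a refinement of it gives another refinement of $K$.

A *cell* of $\mathcal R$ is a component of $K-T(\mathcal R)$. A cell and its incident edges lie in a single member. If the path of a strand $P$ in some $\mathcal R$-linkage meets a cell $D$, then the member containing $D$ has a proper descendant of $P$ whose two terminals both have neighbors in $D$.

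Our procedures will terminate because of the next lemma.

**Lemma 2.2.** *There is no infinite sequence of pieces $K_1\supsetneq K_2\supsetneq\cdots$, each a member of a refinement of the previous one, that have a common edge and a bounded number of terminals.*

*Proof.* Suppose there is, and let $K_\infty$ be formed by the edges common to all the $K_n$. Let $X$ be the set of vertices of $K_\infty$ that are terminals of some $K_n$. Such a vertex is a terminal of every later piece, so $X$ is finite. Every other vertex of $K_\infty$ has all its edges of $K_1$ in $K_\infty$.

By local finiteness, $K_n$ and $K_\infty$ have the same edges at $X$ for large $n$. Then $K_\infty$ is a union of components of the connected graph $K_n$. Hence $K_n=K_\infty$ for all large $n$, a contradiction. ∎

## 3 Cutting a Piece

All our refinements come from one operation. We move the first strand of one leg against the other two legs, and then cut across these three with a curve.

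**Lemma 3.1** (Cutting Lemma). *Let $K$ be a piece with at least two edges, legs $L_1,L_2,L_3$, and a linkage $\mathcal P$. Suppose that the first strand $Q$ of $L_3$ is proper. Then there are a refinement $\mathcal R$ and an $\mathcal R$-linkage $\mathcal P'$ with the following properties.*

*(a) Every member is a proper subgraph of $K$, and is a component of a disc graph of one of two kinds.*

- *In a* near *graph, $L_3$ is replaced by at most one descendant of $Q$. For $i=1,2$, the leg $L_i$ is replaced either by descendants of its first few strands, in order, or by an improper descendant of $Q$. Only one near graph has a proper descendant of $Q$.*
- *In the* far *graph, $L_3$ loses $Q$ and is otherwise unchanged. For $i=1,2$, the leg $L_i$ is replaced by a descendant of $Q$, followed by descendants of the first few strands of $L_i$.*

*A terminal of $K$ that belongs to a proper strand of one of these graphs lies on the same side there as in $K$.*

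*(b) Suppose that $x$ belongs to the first strand of $L_2$ and lies on the side between $L_1$ and $L_2$. Then no far member contains all the edges at $x$. If the near graph with a proper descendant of $Q$ also has a descendant of the strand of $x$, then the latter contains $x$.*

*(c) Let $P\ne Q$ be a proper strand. If a path starts at an inner terminal of $P$ and avoids the path of $P$ in $\mathcal P$, then it avoids the path of $P$ in $\mathcal P'$.*

*(d) The strands beyond $Q$ have the same paths in $\mathcal P$ and $\mathcal P'$. Let $Y$ be a connected subgraph that contains an outer terminal of $Q$ and avoids the path of $Q$ in $\mathcal P$. Then $Y$ avoids the paths in $\mathcal P'$ of $Q$ and of all strands of $L_1$ and $L_2$, and all edges incident with $Y$ lie in one far member.*

*Proof.* Suppose first that $K$ is finite, and draw it in a disc. Temporarily add an isolated terminal in the middle of each leg of even length, so that every leg ends with an improper strand.

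Direct the path of each proper strand of $L_1$ and $L_2$ toward its outer terminals, and direct the path of $Q$ toward its inner terminals. Suppose that an edge of one of these paths has, in the given direction, a face incident with no other path of the linkage. This face contains no arc of the boundary circle, since every such arc in that direction ends at a terminal of another strand. We can therefore reroute the path along the boundary of the face, leaving the face behind it.

Each path moves only in its own direction, so this process stops. The resulting linkage $\mathcal P'$ satisfies (c) and the statements about paths in (d).

From any nonterminal vertex on a path of $L_i$, where $i=1,2$, we can now draw an arc through a face to a vertex on the next deeper path. To *climb* $L_i$ from a vertex is to repeat this until a terminal is reached.

Let the path of $Q$ be $q_0q_1\cdots q_m$, with $q_0$ next to $L_1$. The face on the inner side of each of its edges is incident with the first path of $L_1$ or of $L_2$. Call a face on the inner side of this path *left* if it is incident with the first path of $L_1$. Then $q_0$ is incident with a left face.

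Choose the largest $j\le m$ such that $q_{j-1}$ is incident with a left face, and let $F$ be the face on the inner side of $q_{j-1}q_j$. If $j<m$, then $F$ is not left, so it is incident with the first path of $L_2$. Construct an arc $\alpha$ as follows.

- Join $q_{j-1}$ to $q_j$ through the face on the outer side of the edge $q_{j-1}q_j$.
- If $j>1$, continue from $q_{j-1}$ through a left face to the first path of $L_1$, and climb $L_1$.
- If $j<m$, continue from $q_j$ through $F$ to the first path of $L_2$, and climb $L_2$.

The arc $\alpha$ joins two terminals and uses each face at most once. It meets the graph only in vertices of $\mathcal P'$, and at each of its internal vertices it crosses the path through that vertex. So it divides $K$ into two disc graphs, with the vertices on $\alpha$ as additional terminals, and $\mathcal P'$ induces a linkage in each. The part containing the edge $q_{j-1}q_j$ is near, and the other part is far.

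We check the legs. The near part contains the edge $q_{j-1}q_j$ of the path of $Q$, and the far part contains $q_0\cdots q_{j-1}$ and $q_j\cdots q_m$. Each path crossed while climbing leaves one subpath in each part. Suppose that a climb stops at a terminal of a strand $P$. Then the path of $P$ and all strands beyond $P$ lie in one part, and in the other part that terminal is an improper strand ending the leg. If $j=1$, then all of $L_1$ is in the near part and the corresponding far leg is $\{q_0\}$. The case $j=m$ is similar. Thus the legs and sides are as described in (a), and the rest of (d) follows.

For (b), the near part contains the boundary arc between $L_1$ and $L_2$, and hence contains $x$. The far part contains $x$ only if $\alpha$ ends at $x$, arriving through $F$ with $j<m$. The face containing that boundary arc is left, and $F$ is not. So some edge at $x$ lies between the boundary arc and $\alpha$, in the near part.

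If $m\ge2$, each part contains an edge of the path of $Q$, so both are proper subgraphs. If $m=1$, we divide the near part further. Say that $F$ is incident with the first path of $L_1$; the other case is symmetric. Draw an arc from $q_1$ through $F$ to that path, and climb $L_1$. Cut along this arc, and make the edge $q_0q_1$ a near graph by itself. The other two near graphs have legs
$$(\text{part of }L_1,\ \{q_1\},\ \{q_0\})\qquad\text{and}\qquad(\text{part of }L_1,\ L_2,\ \{q_1\}).$$
Again all parts are proper subgraphs. Delete the added terminals, and let $\mathcal R$ consist of the components that have an edge.

Now suppose that $K$ is infinite. Exhaust it by finite connected subgraphs $H_1\subseteq H_2\subseteq\cdots$ containing $\mathcal P$. Each has finitely many drawings up to homeomorphism. By König's Lemma, we may assume that the drawing of each extends the drawing of the previous one.

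Apply the construction to every $H_n$. The arcs have a bounded number of vertices, so by passing to a subsequence we may assume the following.

- The same case occurs for all $n$, with arcs that cross the same strands and end at the same terminals.
- The $k$th vertex of each arc is either fixed or eventually outside every finite set.
- Every $H_n$ contains all edges at terminals and at fixed vertices, and the arcs use the same angles at the fixed vertices for all $n$.

We claim that all vertices of the arcs are fixed. Otherwise, consider a maximal run of vertices that are not fixed. In $H_n$ the arc enters this run from a fixed angle $a$ and leaves it toward a fixed angle $a'$. These angles lie in different faces of $H_n$, because the arc uses each face at most once. For large $N$, the corresponding portion of the arc for $H_N$ joins $a$ to $a'$ without meeting $H_n$. This is a contradiction.

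Let $S$ be the set of vertices of $K$ on the arcs. Each edge at $S$ or at a terminal is put in the same part for all $n$. Two edges joining $S$ to the same component of $K-S$ are connected through $H_n-S$ for large $n$, so they are in the same part. Assign that component to this part.

Any finite subgraph of a resulting part lies in the corresponding part of $H_n$ for large $n$. So the parts are disc graphs. Take $\mathcal P'$ from any one $H_n$ in the subsequence. Each of its subpaths between consecutive terminals or vertices of $S$ begins with an edge whose part is fixed, so $\mathcal P'$ induces linkages as before. Statements (a) and (b) carry over. A violation of (c) or (d) would be witnessed by a finite path, and is excluded by the drawing of a sufficiently large $H_N$. ∎

We call an application of Lemma 3.1 *cutting $Q$*. When we cut repeatedly, we always continue with the linkage $\mathcal P'$. Part (a) gives the following by induction.

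**Observation 3.2.** *Suppose that a refinement is obtained by a sequence of cuts, none applied to a descendant of the strand $R$. Then each member has at most one descendant of $R$. If it has one, the strands beyond that descendant are exactly the strands of the member that descend from strands beyond $R$.*

We next show that cuts can turn prescribed vertices into terminals while selected strands are kept away from them.

**Lemma 3.3.** *Let $K$ be a piece with a linkage. Declare each strand* active *or* protected, *so that no active strand is beyond a protected one, and let descendants inherit these labels. Let $Y$ be a connected subgraph avoiding the paths of the protected strands. Let $W$ be a finite connected subgraph of $Y$ containing a terminal.*

*Then, by cutting only active strands, we can obtain a refinement $\mathcal R$ and an $\mathcal R$-linkage such that*

1. *the paths of the protected strands avoid $Y$; and*
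2. *in each member with a proper active strand, every vertex of $W$ is a terminal.*

*Proof.* We first check that cutting an active strand preserves the hypotheses. By Lemma 3.1(a), no active strand comes to lie beyond a protected one. Every vertex of $Y$ in the member being cut is joined, within $Y$ and that member, to a terminal of the member. This terminal belongs to an active strand, so it is an inner terminal of every protected strand. By Lemma 3.1(c), the protected paths continue to avoid $Y$.

If statement 2 fails for some member, then that member contains an edge $xv$ of $W$ such that $x$ is a terminal and $v$ is not. Since $W$ is finite, it suffices to show that finitely many cuts either make $v$ a terminal or put $v$ in a member with no proper active strand.

Until this happens, apply the following rule to the member containing $xv$. The strand $P$ containing $x$ is active.

(i) If $P$ is not a first strand, cut the first strand of its leg.

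(ii) If $P$ is a first strand, and $x$ lies on a side whose opposite leg has a proper active first strand, cut that strand. Number the legs so that Lemma 3.1(b) applies to $x$.

(iii) Otherwise, cut $P$.

In case (iii) the strand $P$ is proper. Indeed, if $P$ were improper and first, both other legs would be opposite sides containing $x$, and one of them would have a proper active first strand.

Suppose that the process never stops. The degree of $x$ in the member containing $xv$ is eventually constant. From then on, by Lemma 3.1(b), every step (ii) leads to a near member. Step (i) leads to a far member, by Lemma 3.1(d), and decreases the depth of the strand of $x$. A step (ii) leading to a near member leaves $x$ in a first strand, and so does step (iii). Hence only these last two kinds of step occur after some time.

If the strand of $x$ becomes improper, it remains improper. Only step (ii) then occurs, and passing to a near member does not increase the number of proper strands.

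Otherwise, $x$ stays on one side. Let $s$ be the number of proper strands with a terminal on that side. In step (ii), $s$ does not increase, and afterwards the opposite leg has at most one proper strand. In step (iii), the strand $P$ leaves at most one descendant with a terminal on the side of $x$, so again $s$ does not increase. The opposite leg had no proper active strand before this step, and has at most one afterwards. Thus the number of proper active strands is bounded. By Observation 3.2, so is the number of protected strands.

A piece has at most three improper strands. In either case, therefore, the members containing $xv$ have a bounded number of terminals. They decrease strictly by Lemma 3.1(a), contradicting Lemma 2.2. ∎

**Remark 3.4.** Take $K$ finite, all strands active, and $Y=W=K$. A member with no proper strand has at most three terminals. So every finite piece has a linkage whose bridges have at most three attachments. This is a version of Tutte's theorem for several disjoint paths.

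## 4 Structural Results

We now refine a piece so that few of its paths can enter any one cell. The first lemma treats a single end.

**Lemma 4.1.** *Let $\rho$ be a ray in a piece $K$. There is a refinement $\mathcal R$ such that the cell containing a tail of $\rho$ meets at most one path of each $\mathcal R$-linkage.*

*Proof.* Fix a linkage $\mathcal P$, and let $Y_0$ be the component of $K-V(\mathcal P)$ containing a tail of $\rho$. If $Y_0$ has no neighbor on the path of a proper strand, then its neighbors all form improper strands. No linkage can enter $Y_0$, and $\mathcal R=\{K\}$ suffices.

Otherwise, let $Q$ be a proper strand whose path has a neighbor in $Y_0$. Cut the strands preceding $Q$ in its leg, one at a time. By Lemma 3.1(d), applied to $Y_0$ together with the path of $Q$, these two stay in one far member, and $Y_0$ remains disjoint from the linkage. It suffices to refine that member. So we may assume that $Q$ is a first strand, and we prove the lemma under this assumption by induction on the number of proper strands.

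Let $Y$ be the subgraph induced by $Y_0$ and the path of $Q$. Let $W$ be a finite connected subgraph of $Y$ containing the path of $Q$ and every vertex of $Y_0$ with a neighbor on $\mathcal P$. Apply Lemma 3.3 with $Q$ as the only active strand. Let $K'$ be the member containing a tail of $\rho$, and let $D$ be the cell containing a tail.

Suppose that $K'$ has a proper active strand. Then $D$ avoids $W$, so $D$ and all its neighbors lie in $Y_0$. Every terminal in $Y_0$ belongs to active strands only. A path can enter $D$ only from such a terminal, so only the path of $Q$ can meet $D$.

Suppose that $K'$ has no proper active strand. By Observation 3.2 it has fewer proper strands than $K$. Take the linkage of $K'$ given by Lemma 3.3, and let $Y_0'$ be the component of its complement in $K'$ that contains a tail of $\rho$. The proper paths avoid $Y$. Following $Y$ from the tail, we see that $Y_0'$ has a neighbor $t\in Y$ that is a terminal.

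The strand $\{t\}$ is active and improper. No protected strand precedes it, so it is the only strand of its leg. By Lemma 2.1, $Y_0'$ can have neighbors only on the paths of first strands. Either the first paragraph or the induction hypothesis now applies to $K'$. ∎

The next lemma treats all cells at once, for strands that have another strand between them.

**Lemma 4.2.** *Let $\mathcal M$ be a set of proper strands of a piece $K$, containing every proper strand beyond one of its elements. There is a refinement $\mathcal R$ with the following property for each $R\in\mathcal M$. In no $\mathcal R$-linkage does a cell meet both the path of a strand beyond $R$ and the path of a strand that is neither $R$ nor beyond $R$.*

*Proof.* We use induction on $|\mathcal M|$, the empty case being trivial. Choose $Q\in\mathcal M$ of least depth in its leg. Cut the strands preceding $Q$, one at a time, until $Q$ is a first strand of a member $K_1$. Apply Lemma 3.3 to $K_1$, with $Q$ as the only active strand and with $Y=W$ the current path of $Q$. Let $\mathcal R_0$ be the resulting refinement of $K$.

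No descendant of an element of $\mathcal M-\{Q\}$ has been cut. By Observation 3.2, in each member of $\mathcal R_0$ the proper descendants of these elements form a set satisfying the hypothesis, of size less than $|\mathcal M|$. Refine every member by induction, obtaining $\mathcal R$.

Suppose that in some $\mathcal R$-linkage a cell meets the paths of strands $P$ and $P'$, where $P$ is beyond $R\in\mathcal M$ and $P'$ is neither $R$ nor beyond $R$. By Lemma 2.1, it meets the path of $R$ too. Let $D$ be the cell of $\mathcal R_0$ containing it, and $K'$ the member of $\mathcal R_0$ containing $D$. Then $K'$ has proper descendants of $P$, $P'$ and $R$.

If $R\ne Q$, Observation 3.2 shows that the descendant of $P$ is beyond that of $R$, and that no descendant of $P'$ is. This contradicts the way $K'$ was refined.

If $R=Q$, then $K'$ is a member of the refinement of $K_1$ and has a proper active strand. Hence $D$ avoids $W$. There are terminals of descendants of $P$ and of $P'$ with neighbors in $D$. In the linkage given by Lemma 3.3, protected paths avoiding $W$ join these terminals to an outer terminal and an inner terminal of $Q$ in $K_1$, respectively. Together with $D$, they contradict Lemma 2.1 for the path $W$ of $Q$. ∎

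It remains to deal with the three first strands, none of which lies between the other two.

**Lemma 4.3.** *Every piece $K$ has a refinement $\mathcal R$ such that no cell meets three paths of an $\mathcal R$-linkage.*

*Proof.* Call a member of a refinement *bad* if its three legs have proper first strands that descend from three different strands of $K$.

Suppose that $K$ itself is bad. Let $x$ be the terminal of the first strand of $L_2$ on the side between $L_1$ and $L_2$, and cut the first strand $Q$ of $L_3$. No far member is bad, since two of its first strands would descend from $Q$. At most one near member is bad. If there is one, it has no more proper strands than $K$, and by Lemma 3.1(b) it has $x$ in the same position. Repeat the operation on it.

All the bad members obtained in this way contain an edge at $x$. If there were infinitely many, they would have a common edge, contrary to Lemma 2.2. So we reach a refinement with no bad member. Apply Lemma 4.2 to each member, with $\mathcal M$ the set of all its proper strands.

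Suppose that a cell of the resulting refinement meets three paths of a linkage of $K$. Then it meets the paths of three proper strands of one of the members to which Lemma 4.2 was applied. As that member is not bad, these are not all first strands. Choose one of them, $P$, that is not first and has neither of the other two beyond it. Let $R$ be the strand immediately preceding $P$. At least one of the other two is neither $R$ nor beyond $R$, which contradicts Lemma 4.2. ∎

## 5 Curves and Circles

We build the curve as the limit of a sequence of refinements of one piece.

*Proof of Theorem 1.4.* Fix a drawing of $G$ in the plane, a vertex $r$, and neighbors $x,y$ of $r$ that are consecutive around $r$. Form $K_0$ by deleting the edges $rx$ and $ry$, and also $xy$ if it is present. Take $x,r,y$ as the terminals, forming a single leg with strands $\{x,y\}$ and $\{r\}$.

These three vertices lie on a common face of every finite subgraph of $K_0$ containing them. Since $G$ is 4-connected, $K_0$ and $K_0-r$ are connected. So $K_0$ is a piece. Each linkage of $K_0$, together with the path $xry$, forms a cycle of $G$ with at least four vertices.

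Consider a member of a refinement of $K_0$ that has no proper strand. It has at most three terminals, and it has no other vertex, since otherwise its terminals would separate that vertex from a vertex of such a cycle. This is the only further use of 4-connectedness.

If $G$ is finite, the theorem now follows from Lemma 3.3 applied as in Remark 3.4. So assume that $V(G)=\{v_1,v_2,\dots\}$ is infinite. If $\Omega_0\neq\emptyset$, list its elements as $\omega_1,\omega_2,\dots$, with each one occurring infinitely often. Starting from $\{K_0\}$, perform the following three steps at stage $n$.

1. Make $v_n$ a terminal. If it is not one already, apply Lemma 3.3 to its member, with all strands active and with $Y=W$ a path from a terminal to $v_n$. By the previous paragraph, $v_n$ becomes a terminal.
2. Refine every member by Lemma 4.3.
3. If $\Omega_0\ne\emptyset$, apply Lemma 4.1 to a ray of $\omega_n$ in the member containing it.

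Let $T_n$ be the set of terminals after stage $n$, and let $C_n$ be the cycle given by some linkage of that refinement. All cycles $C_N$ with $N\ge n$ pass through $T_n$ in the same cyclic order. This defines a cyclic order on $V(G)$. Once a vertex and all its neighbors are terminals, its two edges on $C_N$ no longer change. So each vertex has an immediate predecessor and an immediate successor in the cyclic order, and is adjacent to both.

Give $v_i$ the weight $2^{-i}$. Place each vertex $v$ on $S^1=\mathbb R/\mathbb Z$ at the total weight of the vertices from $r$ up to, but not including, $v$. Define $\sigma$ on the closed interval from each vertex to its successor by mapping it homeomorphically onto the edge between them. These *edge intervals* have disjoint interiors and total length 1.

Let $p\in S^1$ lie in no edge interval. For each $n$ it lies in an open arc $I_n(p)$ between consecutive vertices of $T_n$, and this arc contains vertices. Any two of them are joined in $G-T_n$ by a subpath of a later cycle $C_N$. So they all lie in one component $D_n(p)$ of $G-T_n$. These components are nested and determine an end, which we take as $\sigma(p)$.

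The image of $I_n(p)$ lies in the basic neighborhood of $\sigma(p)$ given by $D_n(p)$. Hence $\sigma$ is continuous at $p$, and it is clearly continuous at all other points. Every vertex has exactly one preimage, so $\sigma$ is a hamilton curve.

Suppose that $\sigma$ maps distinct points $p_1,p_2,p_3$ to one end $\omega$. Each of the arcs between these points contains an edge interval. So at some stage $n$, just before step 2, they lie in different arcs between consecutive terminals. These arcs correspond to three different strands of the member $K$ that contains tails of the rays in $\omega$.

The component $C(T_n,\omega)$ contains vertices from each of the three arcs, because it equals $D_n(p_i)$ for each $i$. It lies in one cell of the refinement of $K$ made in step 2. For large $N$, therefore, this cell meets three paths of the linkage that $C_N$ induces in $K$. This contradicts Lemma 4.3. Thus every end is visited at most twice.

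Finally, suppose that $\sigma$ maps two distinct points to an end $\omega\in\Omega_0$. Choose a stage $n$ with $\omega_n=\omega$ at which the points already lie in different arcs between consecutive terminals. The same argument, applied to step 3, contradicts Lemma 4.1. ∎

*Proof of Corollary 1.5.* Take $\Omega_0$ to be the set of all ends. The curve $\sigma$ is then injective, so its image is a hamilton circle. ∎

When there are uncountably many ends, a suitable choice of $\Omega_0$ makes the exceptional ends rare.

**Corollary 5.1.** *The curve in Theorem 1.4 can be chosen so that the ends visited twice form a meagre subset of the space of ends.*

*Proof.* The space of ends is compact and metrizable, so we may enlarge $\Omega_0$ to a countable dense set. An end is visited twice exactly when it lies in $\sigma(I)\cap\sigma(J)$ for two disjoint closed arcs $I,J$ with rational endpoints. Each of these countably many sets of ends is closed and avoids $\Omega_0$, and so is nowhere dense. ∎

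To prove Conjecture 1.1 in full, it would suffice to replace "three paths" by "two paths" in Lemma 4.3. Step 2 would then make $\sigma$ injective. We do not know whether this stronger lemma holds.
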